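\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Phat}{\widehat{\mathbb P}}
\newcommand{\Ehat}{\widehat{\mathbb E}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Uset}{\mathcal U}
\newcommand{\Diff}{\mathcal D}
\newcommand{\DLR}{\mathrm{DLR}}
\newcommand{\tmin}{\underline t}
\newcommand{\tmax}{\overline t}
\newcommand{\Omu}{\Omega_{\rm uniq}}
\DeclareMathOperator{\dist}{dist}

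\begin{document}

\title[Polymer Gibbs measures: a short proof]
{Busemann functions and Gibbs measures\\ of planar directed polymers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Janjigian and Rassoul-Agha on the
semi-infinite Gibbs measures of the directed polymer on $\Z^2$ with general
i.i.d.\ weights: extreme measures are directed, and uniqueness in a direction
fails exactly when the Busemann process jumps there. We work under their
hypotheses and also prove that the Busemann limits exist. The only fact about
polymers that we quote is the shape theorem for the free energy. One inequality
and the ergodic theorem on a line replace the shape theorem for cocycles, and one
bounded backward martingale gives the direction of the path under every Gibbs
measure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
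\tableofcontents

\section{Introduction}

Put i.i.d.\ real weights on the vertices of $\Z^2$, and give each up-right path
between two given sites a probability proportional to the exponential of the
weight it collects. This is the planar {\sl directed polymer}, which goes back to
Huse and Henley \cite{HH85}; see \cite{Com17} for an introduction. A
{\sl semi-infinite polymer measure}, or {\sl DLR solution}, is a law on infinite
up-right paths from a fixed root whose finite pieces, given the rest of the path,
have these distributions.

Janjigian and Rassoul-Agha \cite{JR20} described these measures under one
regularity assumption: the limiting free energy is differentiable at the ends of
any linear segments it may have. Their main result, \cite[Theorem 3.10]{JR20},
holds in almost every environment for all directions at once. Every extreme
solution is directed into a face of the free energy. Each face carries exactly one
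solution, apart from a countable random set of directions that carry at least two.
This set is the set of jumps of the {\sl Busemann process}.

The proof in \cite{JR20} builds a jointly monotone family of cocycles on an
extended space and identifies their means with a variational formula. It then
proves a two-dimensional shape theorem for cocycles and obtains Busemann limits
by comparison with polymers that have boundary weights. The solutions are finally
classified by a case analysis and Choquet's theorem, with a separate argument for
the degenerate ones. Our proof needs none of these ingredients. It studies the
probability $p_v(y)$ that the polymer from $y$ to $v$ starts with a step to the
right, and has three steps.

First, the direction of a cocycle can be read from a single line. Under the
solution defined by a cocycle $B$, the path from $w$ visits $v$ with probability
$Z_{w,v}e^{-B(w,v)}$, where $Z$ is the partition function. This number is at most
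one, and therefore
\[
\text{Prob}\{\text{the path from $0$ visits $v$}\}
\le\frac{Z_{0,v}}{Z_{w,v}}\,e^{-B(0,w)}.
\]
We take $w$ on the antidiagonal through the origin, at a distance proportional to
$|v|$. The bound then involves $B$ only on that line, where Birkhoff's theorem
applies. It is exponentially small for $v$ outside the face dual to the slope of
$B$.

Second, we define the Busemann process directly, through the lower and upper
limits of $p_v(y)$ as $v$ goes to infinity along a face. The DLR equations express
the first-step probability of a solution as an average of the $p_v(y)$. A directed
solution therefore bounds these limits on all other faces. Stationary cocycles are
needed for only one direction at a time, and comparing their means gives the
Busemann limits.

Third, under any solution rooted at $x$, the sequence $p_{X_n}(x)$ is a bounded
backward martingale, and so it converges. Different faces allow disjoint sets of
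limits. Hence almost every path is directed into one face, whether or not the
solution is extreme or nondegenerate.

Our subject is the main theorem of \cite{JR20}. That paper also treats zero
temperature cocycles, free energies without the regularity assumption, the
competition interface, and bi-infinite measures, which we do not revisit.

\subsection{Related works}

The approach to infinite geodesics through curvature bounds is due to Newman
\cite{New95}, and Bakhtin and Li \cite{BL19} carried it out for a polymer. We
follow the other approach, which starts from stationary cocycles. Producing them
by averaging is an idea of Hoffman \cite{Hof08} and Damron and Hanson \cite{DH14},
adapted to polymers in \cite{JR20}. Trapping ratios of partition functions or
differences of passage times between cocycles with nearly equal means comes from
\cite{GRSY15,GRS17}. From \cite{JR20} we also borrow the use of Fatou's lemma, the
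arguments showing that the slope of a cocycle is shift-invariant and
deterministic, the use of backward martingales, and the idea behind the
extremality of the two Busemann solutions. Strict monotonicity of the Busemann
process, and the fact that its jumps are the same on all edges, were discovered by
Bates, Fan and Sepp\"al\"ainen \cite{BFS25}. We reprove everything we borrow.

That the slope of a global solution determines the direction of its
characteristics is a familiar principle for the Burgers equation
\cite{BCK14,BL19}. Combining Egorov's theorem with the ergodic theorem, as we do in
Lemma \ref{lm:slope}, is a standard device in proofs of shape theorems; see
\cite{Boi90}. Our contribution is the route described above, and in particular
Lemmas \ref{lm:slope}, \ref{lm:compare} and \ref{lm:direction}.

Later work has extended the theory of \cite{JR20}. Groathouse, Janjigian and
Rassoul-Agha \cite{GJR25} construct cocycles and directed solutions in all
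dimensions, again using a shape theorem for cocycles. Janjigian, Rassoul-Agha and
Sepp\"al\"ainen \cite{JRS26a} show that the extreme solutions form a closed,
totally ordered set, and that the Busemann process is a function of the weights
without any regularity assumption. They take the existence theorem of \cite{GJR25}
as an input and add maximal couplings and measurable selections. The same authors
have proved differentiability of the shape function at zero temperature under
stronger moment conditions \cite{JRS26b}. We do not use these results.

\subsection{Organization}

Section \ref{sec:setting} sets up the model and Section \ref{sec:results} states
the results. Section \ref{sec:coc} constructs the cocycles and the Busemann
process. Section \ref{sec:DLR} proves the main theorem. Two standard lemmas are
proved in Appendix \ref{app:lemmas}.

\section{Setting}\label{sec:setting}

\subsection{Notation}

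Let $\Omega=\R^{\Z^2}$, with coordinates $\w_x$ and shifts $(T_z\w)_x=\w_{x+z}$.
Under $\P$ the weights $\w_x$ are i.i.d.\ and $\E|\w_0|^r<\infty$ for some $r>2$.
Put $\mu=\E[\w_0]$. Each $T_z$ with $z\ne0$ is ergodic. All our objects are
functions of the weights, so working on this space loses no generality. A finite
inverse temperature can be absorbed into the weights.

The $n$th {\sl level} is $\V_n=\{v\in\Z^2:v_1+v_2=n\}$. Paths take steps $e_1$ and
$e_2$ and are written $x_{m,n}=(x_m,\dots,x_n)$ with $x_i\in\V_i$. The coordinate
process on paths is $(X_i)$. Inequalities between sites are coordinatewise.

We identify the direction $(t,1-t)$ with $t\in[0,1]$, and put $\theta(v)=v_1/n$ for
$v\in\V_n$, $n\ge1$. For a closed interval $A\subset[0,1]$, the notation $v\to A$
means that the level of $v$ tends to $\infty$ and $\dist(\theta(v),A)\to0$. A
sequence of sites with this property is {\sl $A$-directed}. A measure on infinite
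paths is {\sl strongly $A$-directed} if $X_n\to A$ almost surely, and {\sl weakly
$A$-directed} if $\dist(\theta(X_n),A)\to0$ in probability.

\subsection{Finite polymer measures}

For $x\in\V_m$ and $v\in\V_n$ with $x\le v$, the partition function and the
polymer measure are
\[
Z_{x,v}=\sum_{x_{m,n}}e^{\sum_{i=m}^{n-1}\w_{x_i}}
\qquad\text{and}\qquad
Q_{x,v}(x_{m,n})=\frac{e^{\sum_{i=m}^{n-1}\w_{x_i}}}{Z_{x,v}},
\]
where $x_{m,n}$ ranges over the paths from $x$ to $v$. Set $Z_{x,v}=0$ if
$x\not\le v$. The measure $Q_{x,v}$ is the law of the Markov chain that steps from
$y$ to $y+e_1$ with probability
\begin{equation}\label{pv}
p_v(y)=\frac{e^{\w_y}Z_{y+e_1,v}}{Z_{y,v}}
=\frac{Z_{y+e_1,v}}{Z_{y+e_1,v}+Z_{y+e_2,v}},\qquad y\le v,\ y\ne v,
\end{equation}
and to $y+e_2$ otherwise. For all other $y$, put $p_v(y)=0$ if $v_1\le y_1$ and
$p_v(y)=1$ if $v_1>y_1$. Planarity gives the following well-known monotonicity,
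proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lm:mono}
If $v$ and $v'$ lie on a common level above that of $y$, and $v_1\le v'_1$, then
$p_v(y)\le p_{v'}(y)$.
\end{lemma}

\subsection{Limiting free energy}

We quote the {\sl shape theorem}. There is a deterministic, concave,
$1$-homogeneous, continuous function $\Lambda:\R_+^2\to\R$ such that
\begin{equation}\label{shape}
\Delta_n(\w):=\frac1n\max_{v\in\V_n,\,v\ge0}\bigl|\log Z_{0,v}-\Lambda(v)\bigr|
\longrightarrow0\qquad\P\text{-almost surely.}
\end{equation}
Existence and continuity of $\Lambda$ are proved in \cite{RS14}. The uniformity
follows by the method of \cite{Mar04}; see \cite[Theorem 2.15]{GJR25}. The same
statement is quoted as background in \cite[Section 2.3]{JR20}.

Let $g(t)=\Lambda(t,1-t)$ and $f(v)=\E[\log Z_{0,v}]$. The next lemma is also
proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lm:fe}
{\rm(a)} $f(v)=\Lambda(v)+o(|v|_1)$ as $|v|_1\to\infty$ in $\Z_+^2$.

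{\rm(b)} $g(0)=g(1)=\mu$, $g'(0+)=\infty$, and $g'(1-)=-\infty$.
\end{lemma}

Let $\Diff$ be the set of $t\in(0,1)$ at which $g$ is differentiable. It omits at
most countably many points. For $t\in\Diff$, the function $\Lambda$ is
differentiable at $(t,1-t)$ with gradient
\begin{equation}\label{grad}
m(t)=\bigl(m_1(t),m_2(t)\bigr)=\bigl(g(t)+(1-t)g'(t),\ g(t)-tg'(t)\bigr).
\end{equation}
Throughout we make the regularity assumption of \cite[Theorem 3.10]{JR20}:
\begin{equation}\label{reg}
\text{$g$ is differentiable at the endpoints of its linear segments.}
\end{equation}
The {\sl face} $\Uset_t=[\tmin,\tmax]$ of $t\in[0,1]$ is the largest interval
containing $t$ on which $g$ is affine. It may be the single point $t$. By
\eqref{reg} and Lemma \ref{lm:fe}(b), the faces partition $[0,1]$ into closed
intervals, and $\Uset_t=\{t\}$ for $t\notin\Diff$, including $t=0$ and $t=1$. Fix a
countable dense set $\Diff_0\subset\Diff$. It meets every face of positive length.
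Moreover,
\begin{equation}\label{between}
\text{between any two distinct faces lies the face of a point of $\Diff_0$,}
\end{equation}
since the open interval separating them contains such a point.

\subsection{Semi-infinite Gibbs measures}

\begin{definition}
Let $\w\in\Omega$ and $x\in\V_m$. A probability measure $\Pi$ on infinite paths
from $x$ is a {\sl DLR solution} if, for all $m\le k\le n$, the conditional law of
$X_{k,n}$ given $X_{m,k}$ and $X_{n,\infty}$ is $Q_{X_k,X_n}$. The convex set of
these measures is $\DLR_x^\w$. A solution is {\sl nondegenerate} if it charges
every finite path from $x$. A family of solutions $\{\Pi_x:x\in\Z^2\}$ is
{\sl consistent} if, whenever $\Pi_x$ visits $y$ with positive probability, the
conditional law of the path from $y$ onward is $\Pi_y$.
\end{definition}

Two consequences of the definition will be used. First, given $X_{n,\infty}$ the
path $X_{m,n}$ is the Markov chain with transitions $p_{X_n}$, so
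\begin{equation}\label{DLR}
\Pi\bigl(X_{k+1}=X_k+e_1\,\big|\,X_{m,k},X_{n,\infty}\bigr)=p_{X_n}(X_k),
\qquad m\le k<n.
\end{equation}
Second, a solution conditioned on a tail event is again a solution. Hence the tail
$\sigma$-algebra is trivial under an extreme solution.

The point mass $\Pi_x^{e_i}$ on the straight path from $x$ with steps $e_i$ is a
degenerate extreme solution. For $q:\Z^2\to[0,1]$, let $\Pi_x^q$ be the law of the
Markov chain from $x$ that steps from $y$ to $y+e_1$ with probability $q(y)$ and to
$y+e_2$ otherwise. We call the measures $\Pi_x^q$, $x\in\Z^2$, the {\sl chains} of
$q$.

\section{Main results}\label{sec:results}

The statement of the main theorem involves Busemann functions, so we begin with
their existence (compare \cite[Theorem 3.8]{JR20}).

\begin{theorem}\label{th:Bus}
Assume \eqref{reg} and fix $t\in\Diff$. Almost surely, the finite limits
\[
B^t(x,y)=\lim_{v\to\Uset_t}\bigl(\log Z_{x,v}-\log Z_{y,v}\bigr),
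\qquad x,y\in\Z^2,
\]
exist. They satisfy $\E[B^t(0,e_i)]=m_i(t)$. If $s\in\Diff$ and $s<t$, then almost
surely $B^s(y,y+e_1)\ge B^t(y,y+e_1)$ for all $y$.
\end{theorem}

On an event of probability one we can therefore define, for all $t\in(0,1)$,
\[
B^{t\pm}(y,y+e_1)=\lim_{\Diff_0\ni a\to t\pm}B^a(y,y+e_1).
\]
The set of jumps ahead of $x$ is the countable set
\[
\Xi_x^\w=\bigl\{t\in(0,1):B^{t-}(y,y+e_1)\ne B^{t+}(y,y+e_1)
\text{ for some }y\ge x\bigr\}.
\]

\begin{theorem}\label{th:main}
Assume \eqref{reg}. There is an event $\Omu$ of probability one such that the
following hold for every $x\in\Z^2$.

\smallskip\noindent{\rm I. The set of jumps.}
\begin{enumerate}[label={\rm(\alph*)},ref={\rm\alph*}]
\item\label{main:a} On $\Omu$, the set $\Xi_x^\w$ contains $(0,1)\setminus\Diff$.
For each $t\in\Diff$, $\P(t\in\Xi_x^\w)=0$.
\item\label{main:b} On $\Omu$, the set $\Xi_x^\w$ meets no face of positive length.
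\item\label{main:c} For each closed interval $I\subset[0,1]$,
$\P(I\cap\Xi_x^\w\ne\varnothing)\in\{0,1\}$. Suppose this probability is one and
$I\cap(0,1)\subset\Diff$. Then the set of $t$ that are almost surely accumulation
points of $I\cap\Xi_x^\w$ is closed, uncountable, and has no isolated points.
\end{enumerate}

\noindent{\rm II. Directions of solutions.} For every $\w\in\Omu$:
\begin{enumerate}[resume,label={\rm(\alph*)},ref={\rm\alph*}]
\item\label{main:d} Each nondegenerate extreme point of $\DLR_x^\w$ is strongly
$\Uset_t$-directed for some $t\in(0,1)$. The degenerate extreme points are exactly
$\Pi_x^{e_1}$ and $\Pi_x^{e_2}$.
\item\label{main:e} For each $t\in[0,1]$, a weakly $\Uset_t$-directed element of
$\DLR_x^\w$ is strongly $\Uset_t$-directed.
\end{enumerate}

\noindent{\rm III. Uniqueness and non-uniqueness.} For every $\w\in\Omu$:
\begin{enumerate}[resume,label={\rm(\alph*)},ref={\rm\alph*}]
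\item\label{main:f} If $t\in[0,1]\setminus\Xi_x^\w$, then $\DLR_x^\w$ has exactly
one strongly $\Uset_t$-directed element $\Pi_x^t$. It is extreme, and $Q_{x,x_n}$
converges weakly to $\Pi_x^t$ for every $\Uset_t$-directed sequence $x_n\ge x$. The
family $\{\Pi_y^t:y\in\Z^2\}$ is consistent.
\item\label{main:g} If $t\in\Xi_x^\w$, then $\DLR_x^\w$ has at least two strongly
$\Uset_t$-directed extreme points.
\end{enumerate}
\end{theorem}

The proof also shows that $\Xi_x^\w$ does not depend on $x$, so the family in part
\eqref{main:f} is defined at every root.

\begin{remark}
Theorem \ref{th:main} is \cite[Theorem 3.10]{JR20}, with one difference of wording.
In part \eqref{main:c} we count accumulation from within $I$, whereas the statement
there refers to the accumulation points of the whole jump set that lie in $I$. The
two sets can differ only at the endpoints of $I$. An endpoint approached only from
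outside $I$ would be isolated in the second set, and neither proof excludes this.
What is proved in \cite{JR20} is that the points almost surely approached from the
right, within $I$, form a nonempty set with no isolated points. This follows from
part \eqref{main:c}, since those points make up all but countably many points of
our perfect set.
\end{remark}

\section{Stationary cocycles}\label{sec:coc}

We describe cocycles through their transition probabilities.

\begin{definition}
A {\sl Gibbs field} in the environment $\w$ is a function $q:\Z^2\to(0,1)$ such
that, for all $y$,
\begin{equation}\label{square}
q(y)\bigl(1-q(y+e_1)\bigr)e^{-\w_{y+e_1}}
=\bigl(1-q(y)\bigr)q(y+e_2)\,e^{-\w_{y+e_2}}.
\end{equation}
\end{definition}

Identity \eqref{square} holds for $p_v$ whenever $v\ge y+e_1+e_2$, because both
sides then equal $e^{\w_y}Z_{y+e_1+e_2,v}/Z_{y,v}$. For a Gibbs field it says that
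the increments
\begin{equation}\label{B}
B(y,y+e_1)=\w_y-\log q(y),\qquad B(y,y+e_2)=\w_y-\log\bigl(1-q(y)\bigr)
\end{equation}
have the same sum along the two routes around a unit square. So they extend
uniquely to a function $B$ on $\Z^2\times\Z^2$ with $B(x,y)+B(y,z)=B(x,z)$, the
{\sl cocycle of $q$}. Under $\Pi_x^q$, a path $x_{m,n}$ from $x$ has probability
$\exp\{\sum_{i=m}^{n-1}\w_{x_i}-B(x,x_n)\}$. Thus $\Pi_x^q$ is a nondegenerate DLR
solution, and
\begin{equation}\label{hit}
\Pi_x^q(X_n=v)=Z_{x,v}\,e^{-B(x,v)}\le1,\qquad v\in\V_n.
\end{equation}

\subsection{The slope on one line determines the direction}

Put $d=e_1-e_2$.

\begin{lemma}\label{lm:slope}
For $\P$-almost every $\w$ the following holds. If $t\in\Diff$ and $q$ is a Gibbs
field whose cocycle satisfies $B(0,kd)/k\to g'(t)$ as $k\to\pm\infty$, then
$\Pi_0^q$ is strongly $\Uset_t$-directed.
\end{lemma}

\begin{proof}
By \eqref{shape} and Egorov's theorem, $\Delta_n\to0$ uniformly on some event $G$
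with $\P(G)>0$. By the ergodic theorem, the set $K=\{k\in\Z:T_{kd}\w\in G\}$ almost
surely has density $\P(G)$ in both half-lines. Fix such an $\w$ with
$\Delta_n(\w)\to0$. For each $\e\ne0$ there are then $k_n\in K$ with $k_n/n\to\e$.

Take $s\in(\tmax,1)$ and $0<\e<s-\tmax$, and let $w=k_nd$. For large $n$, each
$v\in\V_n\cap\Z_+^2$ with $\theta(v)\ge s$ satisfies $v\ge w$. Applying \eqref{hit}
with the roots $0$ and $w$ gives
\begin{equation}\label{key}
\Pi_0^q(X_n=v)=Z_{0,v}\,e^{-B(0,w)}e^{-B(w,v)}
\le\frac{Z_{0,v}}{Z_{w,v}}\,e^{-B(0,w)}.
\end{equation}
Since $v-w\in\V_n$ and $T_w\w\in G$, we have $\log Z_{w,v}=\Lambda(v-w)+o(n)$
uniformly in $v$. Hence, uniformly over these $v$,
\begin{align*}
n^{-1}\log\Pi_0^q(X_n=v)
&\le g(\theta(v))-g(\theta(v)-\e)-\e g'(t)+o(1)\\
&\le g(s)-g(s-\e)-\e g'(t)+o(1),
\end{align*}
where the second inequality is concavity. The constant in the last line is
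negative, because $[s-\e,s]$ lies to the right of $\Uset_t$. There are at most
$n+1$ sites $v$, so $\Pi_0^q(\theta(X_n)\ge s)$ decays exponentially. The same
argument with $s\in(0,\tmin)$ and $s-\tmin<\e<0$ shows that
$\Pi_0^q(\theta(X_n)\le s)$ decays exponentially. The Borel--Cantelli lemma
completes the proof.
\end{proof}

\subsection{Existence of directed stationary fields}

Shifts act on pairs by $T_z(\w,q)=(T_z\w,q(\,\cdot+z))$.

\begin{proposition}\label{pr:exist}
For each $t\in\Diff$ there is a shift-invariant law $\Phat_t$ on
$\Omega\times[0,1]^{\Z^2}$, with first marginal $\P$, under which $q$ is almost
surely a Gibbs field whose chains are strongly $\Uset_t$-directed. Its cocycle
satisfies $\Ehat_t[B(0,e_i)]=m_i(t)$ for $i=1,2$.
\end{proposition}

\begin{proof}
Write $\xi=(t,1-t)$ and $m=m(t)$, so that $m\cdot\xi=\Lambda(\xi)$.

{\sl Step 1: averaging the endpoint.} By Lemma \ref{lm:fe}(a) we can choose
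integers $\ell_n\to\infty$ with $\ell_n=o(n)$ and
$\max_{|v|_1\le2n}|f(v)-\Lambda(v)|=o(\ell_n)$. Since $\Lambda$ is homogeneous and
is differentiable at $\xi$,
\begin{equation}\label{linear}
f(v)=m\cdot v+o(\ell_n)\qquad\text{uniformly for }
v\in\lfloor n\xi\rfloor+\{0,\dots,\ell_n\}^2.
\end{equation}
Let $V$ be uniform on $\lfloor n\xi\rfloor+\{1,\dots,\ell_n\}^2$ and independent of
$\w$. The laws of $(\w,p_V)$ are tight. Let $\Phat_t$ be a subsequential weak
limit. Shifting $(\w,p_V)$ by $z$ has the same effect on its law as replacing $V$
by $V-z$, which changes the law by $O(1/\ell_n)$ in total variation. So $\Phat_t$
is shift-invariant. Identity \eqref{square} is a closed condition, so it holds
$\Phat_t$-almost surely.

By \eqref{pv}, $\E[-\log p_v(0)]=f(v)-f(v-e_1)-\mu$. The average of this over the
box telescopes along the rows, and by \eqref{linear} it tends to $m_1-\mu$. The
function $q\mapsto-\log q(0)$ is nonnegative and lower semicontinuous, so
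$\Ehat_t[-\log q(0)]\le m_1-\mu$. Using columns instead gives
$\Ehat_t[-\log(1-q(0))]\le m_2-\mu$. In particular $0<q<1$ almost surely. Thus $q$
is a Gibbs field, its cocycle is integrable, and
\begin{equation}\label{fatou}
\Ehat_t[B(0,e_i)]\le m_i,\qquad i=1,2.
\end{equation}

{\sl Step 2: the slope.} For $z\in\Z^2$, Birkhoff's theorem gives the limit
$M(z)=\lim_{k\to\infty}B(0,kz)/k$, almost surely and in $L^1$. For any $y$, the
difference
\[
B(y,y+kz)-B(0,kz)=B(kz,kz+y)-B(0,y)
\]
is bounded in $L^1$ as $k\to\infty$. So $M(z)$ is almost surely invariant under
every shift, and is therefore the conditional expectation of $B(0,z)$ given the
$\sigma$-algebra of events invariant under all shifts. This makes it additive in
$z$. Write $M(z)=M\cdot z$ with a random vector $M$.

By \eqref{hit}, $B(0,kz)\ge\log Z_{0,kz}$ for $z\in\Z_+^2$. With \eqref{shape},
homogeneity and continuity, this gives almost surely
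\[
M\cdot\zeta\ge\Lambda(\zeta)\qquad\text{for all }\zeta\in\R_+^2.
\]
On the other hand, \eqref{fatou} gives $\Ehat_t[M\cdot\xi]\le m\cdot\xi=\Lambda(\xi)$.
So almost surely $\zeta\mapsto M\cdot\zeta-\Lambda(\zeta)$ attains its minimum, zero,
at $\xi$. Differentiating at $\xi$ yields $M=m$.

It follows that $\Ehat_t[B(0,e_i)]=m_i$. Taking $z=\pm d$, it also follows that
$B(0,kd)/k\to m_1-m_2=g'(t)$ as $k\to\pm\infty$. Lemma \ref{lm:slope} shows that
$\Pi_0^q$ is strongly $\Uset_t$-directed, and shift-invariance extends this to all
roots.
\end{proof}

\subsection{Limits of ratios of partition functions}

For every $\w$ and every $t\in[0,1]$, define
\[
p^{t-}(y)=\liminf_{v\to\Uset_t}p_v(y)
\qquad\text{and}\qquad
p^{t+}(y)=\limsup_{v\to\Uset_t}p_v(y).
\]
Explicitly, $p^{t+}(y)$ is the limit as $\e\downarrow0$ of the supremum of $p_v(y)$
over the sites $v$ with level at least $1/\e$ and $\dist(\theta(v),\Uset_t)\le\e$,
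and similarly for $p^{t-}(y)$. These functions are measurable in $\w$, depend on
$t$ only through its face, and satisfy $p^{t\pm}(y+z,\w)=p^{t\pm}(y,T_z\w)$.

\begin{lemma}\label{lm:compare}
Fix $\w\in\Omega$ and $t\in[0,1]$, and let $\Pi\in\DLR_x^\w$ be strongly
$\Uset_t$-directed.
\begin{enumerate}[label={\rm(\alph*)},ref={\rm\alph*}]
\item\label{cmp:a} Let $\gamma$ be a path from $x$ to $y$, and let $\gamma e_1$ be
$\gamma$ followed by the step $e_1$. Then
\[
p^{t-}(y)\,\Pi(\gamma)\le\Pi(\gamma e_1)\le p^{t+}(y)\,\Pi(\gamma).
\]
\item\label{cmp:b} Let $\alpha$ be the probability under $\Pi$ that the first step
is $e_1$. Then $p^{s+}(x)\le\alpha$ for $s<\tmin$, and $\alpha\le p^{s-}(x)$ for
$s>\tmax$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{DLR}, $\Pi(\gamma e_1)=E^\Pi[\mathbf 1_\gamma\,p_{X_n}(y)]$ for all large
$n$. Since $X_n\to\Uset_t$ almost surely, Fatou's lemma gives \eqref{cmp:a}.

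Let $s<\tmin$. Choose sites $v^j\in\V_{n_j}$ with $v^j\to\Uset_s$ and
$p_{v^j}(x)\to p^{s+}(x)$. Almost surely $\theta(X_{n_j})>\theta(v^j)$ for all large
$j$, and then $p_{X_{n_j}}(x)\ge p_{v^j}(x)$ by Lemma \ref{lm:mono}. As
$\alpha=E^\Pi[p_{X_{n_j}}(x)]$, Fatou's lemma gives $\alpha\ge p^{s+}(x)$. The case
$s>\tmax$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Bus}]
Take $a,b\in\Diff$ with $a<\tmin$ and $b>\tmax$. By Lemma
\ref{lm:compare}\eqref{cmp:b}, we have $q(0)\le p^{t-}(0)$ almost surely under
$\Phat_a$, and $p^{t+}(0)\le q(0)$ almost surely under $\Phat_b$. The variables
$p^{t\pm}(0)$ depend only on $\w$, so Proposition \ref{pr:exist} gives
\[
m_1(b)\le\E\bigl[\w_0-\log p^{t+}(0)\bigr]
\le\E\bigl[\w_0-\log p^{t-}(0)\bigr]\le m_1(a).
\]
Let $a\uparrow\tmin$ and $b\downarrow\tmax$. By \eqref{reg}, both $m_1(a)$ and
$m_1(b)$ tend to $m_1(t)$. So the two expectations are equal and finite. Since
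$p^{t-}\le p^{t+}$, we conclude that $p^{t-}=p^{t+}$ almost surely, first at the
origin and then by stationarity at all sites. Call the common field $p^t$.

By Lemma \ref{lm:compare}\eqref{cmp:a}, $q=p^t$ almost surely under $\Phat_t$.
Therefore, $\P$-almost surely,
\begin{equation}\label{good}
p^{t-}=p^{t+}=p^t\text{ is a Gibbs field whose chains are strongly
$\Uset_t$-directed,}
\end{equation}
and its cocycle $B^t$ has mean $m(t)$. By \eqref{pv} and \eqref{B},
$\log Z_{y,v}-\log Z_{y+e_i,v}\to B^t(y,y+e_i)$ as $v\to\Uset_t$. Summing increments
gives the limit for every pair of sites. Finally, let $s<t$ both lie in $\Diff$.
Then $p^s=p^t$ if they lie in the same face, and $p^s\le p^t$ by Lemma
\ref{lm:compare}\eqref{cmp:b} otherwise.
\end{proof}

The next lemma makes these inequalities strict.

\begin{lemma}\label{lm:rigid}
Fix $\w$. Let $q\le q'$ be Gibbs fields whose chains are strongly directed into a
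closed subinterval of $(0,1)$. If $q(x)=q'(x)$ at one site $x$, then $q=q'$.
\end{lemma}

\begin{proof}
Rewrite \eqref{square} as
\[
\frac{q(y)}{1-q(y)}=e^{\w_{y+e_1}-\w_{y+e_2}}\,\frac{q(y+e_2)}{1-q(y+e_1)}.
\]
The right-hand side is strictly increasing in $q(y+e_1)$ and in $q(y+e_2)$. So
equality of $q$ and $q'$ at $y$ forces equality at $y+e_1$ and $y+e_2$. Hence $q=q'$
on $x+\Z_+^2$, and the cocycles satisfy $B(x,v)=B'(x,v)$ for $v\ge x$. For any site
$y$, \eqref{hit} now gives
\[
e^{B(y,x)}\,\Pi_y^q(X_n\ge x)=\sum_{v\in\V_n,\,v\ge x}Z_{y,v}\,e^{-B(x,v)}
=e^{B'(y,x)}\,\Pi_y^{q'}(X_n\ge x).
\]
Both probabilities tend to one. So $B(y,x)=B'(y,x)$ for all $y$, and $q=q'$.
\end{proof}

We can now describe the fields $p^{t\pm}$ for all $t$ simultaneously.

\begin{proposition}\label{pr:process}
There is a shift-invariant event $\Omega_1$ of probability one on which
\eqref{good} holds at every point of $\Diff_0$ and the following are true.
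\begin{enumerate}[label={\rm(\alph*)},ref={\rm\alph*}]
\item\label{pro:a} $p^{0\pm}\equiv0$ and $p^{1\pm}\equiv1$.
\item\label{pro:b} For $t\in(0,1)$, $p^{t\pm}=\lim_{\Diff_0\ni a\to t\pm}p^a$.
\item\label{pro:c} For $t\in(0,1)$, $p^{t-}$ and $p^{t+}$ are Gibbs fields whose
chains are strongly $\Uset_t$-directed. Either they are equal, or
$p^{t-}(y)<p^{t+}(y)$ for all $y$.
\item\label{pro:d} If $s<t$ lie in different faces, then $p^{s+}(y)<p^{t-}(y)$ for
all $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in\Diff_0$, Lemma \ref{lm:compare}\eqref{cmp:b} gives $p^a\le p^{1-}$ almost
surely. Hence
\[
0\le\E[-\log p^{1-}(0)]\le m_1(a)-\mu=g(a)-\mu+(1-a)g'(a).
\]
As $a\uparrow1$, Lemma \ref{lm:fe}(b) shows that $g(a)\to\mu$ and that $g'(a)$ is
eventually negative. So $p^{1-}\equiv1$ almost surely. The same argument with $1-p$
and $m_2$ gives $p^{0+}\equiv0$. Let $\Omega_1$ be the event that \eqref{pro:a}
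holds and that \eqref{good} holds at every point of $\Diff_0$. Fix $\w\in\Omega_1$.

\eqref{pro:b} For $a\in\Diff_0$ with $a>t$ we have $p^{t+}\le p^a$. This is an
equality if $a\in\Uset_t$, and is Lemma \ref{lm:compare}\eqref{cmp:b} otherwise. In
particular $p^a$ is nondecreasing in $a$. Each $p^a(y)$ is a limit of $p_v(y)$ with
$\theta(v)\to a$. By a diagonal argument, $\lim_{a\downarrow t}p^a(y)$ is a limit of
$p_v(y)$ along a $\Uset_t$-directed sequence, so it is at most $p^{t+}(y)$. The left
limit is symmetric.

\eqref{pro:c} Take $a,b\in\Diff_0$ with $a<\tmin$ and $b>\tmax$. Then
$p^a\le p^{t\pm}\le p^b$, so $p^{t\pm}$ take values in $(0,1)$. They satisfy
\eqref{square} by part \eqref{pro:b}. Run the chains of $p^a$, $p^{t\pm}$ and $p^b$
from a common root, using the same uniform random variable for all of them at each
step. Their first coordinates then stay in this order. So under the chains of
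$p^{t\pm}$, the limit points of $\theta(X_n)$ lie in $[\underline a,\overline b]$
almost surely. By \eqref{between}, these intervals shrink to $\Uset_t$. The last
assertion is Lemma \ref{lm:rigid}.

\eqref{pro:d} If $s=0$ or $t=1$, this follows from \eqref{pro:a} and \eqref{pro:c}.
Otherwise, Lemma \ref{lm:compare}\eqref{cmp:b} applied to the chains of $p^{t-}$
gives $p^{s+}\le p^{t-}$. The two fields differ, because their chains are directed
into disjoint faces. By Lemma \ref{lm:rigid} they differ at every site.
\end{proof}

\section{Semi-infinite polymer measures}\label{sec:DLR}

All the claims about directions come from the following lemma.

\begin{lemma}\label{lm:direction}
Let $\w\in\Omega_1$ and $\Pi\in\DLR_x^\w$. Then $\Pi$-almost surely the limit points
of $\theta(X_n)$ lie in a single face, which may depend on the path.
\end{lemma}

\begin{proof}
By \eqref{DLR}, $p_{X_n}(x)$ is the conditional probability, given $X_{n,\infty}$,
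that the first step is $e_1$. It is therefore a bounded backward martingale and
converges almost surely. If $t$ is a limit point of $\theta(X_n)$, then by the
definition of $p^{t\pm}$ the limit of this martingale belongs to
$[p^{t-}(x),p^{t+}(x)]$. By Proposition \ref{pr:process}\eqref{pro:d}, these
intervals are disjoint for different faces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
On $\Omega_1$, Proposition \ref{pr:process}\eqref{pro:b} gives
$B^{t\pm}(y,y+e_1)=\w_y-\log p^{t\pm}(y)$. By Proposition
\ref{pr:process}\eqref{pro:c}, for every $x$ and $y$,
\[
\Xi_x^\w=\{t\in(0,1):p^{t-}(y)<p^{t+}(y)\}.
\]
So this set does not depend on $x$ and is unchanged when $\w$ is shifted. Denote it
by $\Xi^\w$.

\smallskip
Part \eqref{main:a}. For $t\in\Diff$, \eqref{good} gives $\P(t\in\Xi^\w)=0$. For
$t\in(0,1)\setminus\Diff$, Theorem \ref{th:Bus}, \eqref{grad} and monotone
convergence give
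\[
\E[B^{t\pm}(0,e_1)]=g(t)+(1-t)g'(t\pm).
\]
These two numbers differ. So the shift-invariant event $\{t\in\Xi^\w\}$ has positive
probability, and hence probability one. Let $\Omu$ be the intersection of $\Omega_1$
with these countably many events.

\smallskip
Part \eqref{main:b}. A face of positive length contains some $a\in\Diff_0$, and then
$p^{t-}=p^{t+}=p^a$ for all $t$ in that face.

\smallskip
Part \eqref{main:c}. By Proposition \ref{pr:process}\eqref{pro:b}, the function
$t\mapsto p^{t+}(0)$ on $(0,1)$ is nondecreasing and right-continuous, with left
limits $p^{t-}(0)$. Its Stieltjes measure $\lambda$ is a random measure of mass at
most one whose set of atoms is $\Xi^\w$. For a Borel set $A\subset[0,1]$, put
\[
S(A)=\sum_{t\in A}\lambda(\{t\})^2=(\lambda\otimes\lambda)\{(t,t):t\in A\}
\qquad\text{and}\qquad\nu(A)=\E[S(A)].
\]
The second expression shows that $S(A)$ is measurable, and $\nu$ is a finite
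measure. The event $\{A\cap\Xi^\w\ne\varnothing\}=\{S(A)>0\}$ is shift-invariant. By
ergodicity,
\begin{equation}\label{01}
\P(A\cap\Xi^\w\ne\varnothing)=\mathbf 1\{\nu(A)>0\}.
\end{equation}
This is the first claim. Under the hypotheses of the second claim, \eqref{01} and
part \eqref{main:a} show that the restriction of $\nu$ to $I$ is nonzero and has no
atoms. Apply \eqref{01} to the sets $A=\{s\in I:0<|s-t|<1/k\}$, $k\ge1$. We find
that $t$ is almost surely an accumulation point of $I\cap\Xi^\w$ exactly when it
lies in the support of this restriction. The support of a nonzero measure without
atoms is closed, uncountable, and has no isolated points.

\smallskip
For the remaining parts, fix $\w\in\Omu$.

\smallskip
Part \eqref{main:d}. Let $\Pi$ be extreme. The tail variable $\liminf\theta(X_n)$ is
almost surely equal to a constant $t$. By Lemma \ref{lm:direction}, $\Pi$ is
strongly $\Uset_t$-directed, so Lemma \ref{lm:compare}\eqref{cmp:a} applies. If
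$t\in(0,1)$, then $0<p^{t-}\le p^{t+}<1$, and by induction every finite path has
positive probability. If $t=0$ or $t=1$, then Proposition
\ref{pr:process}\eqref{pro:a} gives $\Pi=\Pi_x^{e_2}$ or $\Pi=\Pi_x^{e_1}$,
respectively.

\smallskip
Part \eqref{main:e}. If $\dist(\theta(X_n),\Uset_t)\to0$ in probability, then it
tends to zero almost surely along a subsequence. So almost every path has a limit
direction in $\Uset_t$, and by Lemma \ref{lm:direction} all its limit directions lie
in $\Uset_t$.

\smallskip
Parts \eqref{main:f} and \eqref{main:g}. For $t\in[0,1]$, let $\Pi_x^{t\pm}$ be the
chain of $p^{t\pm}$ from $x$. By Proposition \ref{pr:process}\eqref{pro:a} and
\eqref{pro:c}, these are strongly $\Uset_t$-directed solutions. We claim that they
are extreme. Suppose $\Pi_x^{t+}=\frac12(\Pi'+\Pi'')$ with
$\Pi',\Pi''\in\DLR_x^\w$. Then $\Pi'$ and $\Pi''$ are strongly $\Uset_t$-directed. By
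Lemma \ref{lm:compare}\eqref{cmp:a}, for every path $\gamma$ from $x$ to a site $y$,
\[
\Pi'(\gamma e_1)\le p^{t+}(y)\,\Pi'(\gamma)
\qquad\text{and}\qquad
\Pi''(\gamma e_1)\le p^{t+}(y)\,\Pi''(\gamma).
\]
The average of these two inequalities is an equality, so both are equalities. Hence
$\Pi'=\Pi''=\Pi_x^{t+}$. The lower bound in the same lemma shows that $\Pi_x^{t-}$ is
extreme.

If $t\in\Xi^\w$, then $p^{t-}(x)<p^{t+}(x)$, so these two extreme solutions are
different. This proves \eqref{main:g}.

If $t\notin\Xi^\w$, then $p^{t-}=p^{t+}$ on $\Z^2$. By Lemma
\ref{lm:compare}\eqref{cmp:a}, the only strongly $\Uset_t$-directed solution rooted
at $x$ is $\Pi_x^t:=\Pi_x^{t+}$. If $x_n\to\Uset_t$, then the transition probabilities
$p_{x_n}(y)$ of $Q_{x,x_n}$ converge to $p^{t+}(y)$ for every $y$. So the probability
of each finite path converges, which is the claimed weak convergence. The measures
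$\Pi_y^t$ are Markov chains with common transition probabilities, so they are
consistent. This proves \eqref{main:f}.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lm:mono}]
We have $p_v(y)=0$ if $v_1\le y_1$, and $p_{v'}(y)=1$ if $v'_2\le y_2$. So we may
assume that $v,v'\ge y+e_1+e_2$ and $v_1<v'_1$. A path from $y+e_1$ to $v$ and a path
from $y+e_2$ to $v'$ must meet. Exchanging their parts after the first meeting point
is an injective operation that preserves the total weight of the pair. Hence
\[
Z_{y+e_1,v}\,Z_{y+e_2,v'}\le Z_{y+e_1,v'}\,Z_{y+e_2,v}.
\]
By \eqref{pv}, this is the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:fe}]
(a) We have $\log Z_{0,kv}\ge\sum_{j=0}^{k-1}\log Z_{jv,(j+1)v}$, and the summands
are i.i.d.\ with mean $f(v)$. The law of large numbers and \eqref{shape} give
$f(v)\le\Lambda(v)$. For the other bound, $(\Lambda(v)-\log Z_{0,v})^+/|v|_1\to0$
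almost surely by \eqref{shape}. These variables are bounded in $L^2$, because
$\log Z_{0,v}$ is at least the weight of one fixed path. So they tend to zero in
$L^1$, and $f(v)\ge\Lambda(v)-o(|v|_1)$.

(b) There is only one path from $0$ to $ne_i$, so $g(0)=g(1)=\mu$ by the law of large
numbers. Jensen's inequality for the uniform distribution on paths gives
$f(v)\ge\mu|v|_1+\log\binom{v_1+v_2}{v_1}$. By part (a) and Stirling's formula,
\[
g(t)\ge\mu-t\log t-(1-t)\log(1-t).
\]
The claims about $g'(0+)$ and $g'(1-)$ follow.
\end{proof}

\end{document}
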